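# When identifiability is enough: coefficient recovery by REML in penalized function-on-function regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coefficient surfaces in function-on-function regression are commonly estimated by penalized least squares, with smoothing parameters chosen by restricted maximum likelihood (REML). REML sees a surface only through its fitted values and its roughness, and good fitted values are compatible with arbitrarily bad surfaces. We prove a finite-sample bound on the coefficient error of the REML fit that imposes no decay or alignment conditions on the design. It implies that, with one smoothing parameter or several of bounded ratio, REML is consistent exactly when the model is identifiable. It also gives minimax rates in the standard mildly and severely ill-posed settings. With one smoothing parameter, we determine that parameter to first order and obtain an asymptotically valid confidence ball. Two converse results delimit the theory. A penalty gives consistency for all identifiable designs if and only if its inverse is Hilbert–Schmidt. And the usual tensor product fit, with two unrestricted smoothing parameters, can diverge in an identifiable model without any kernel overlap.

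## 1 Introduction

The coefficient surface of a functional regression model is the part that practitioners want to interpret, and the part about which the data say least. Scheipl and Greven (2016) showed that penalized fits with nearly identical predictions can have entirely different surfaces. For fixed smoothing parameters, they proved that the estimate is unique exactly when the kernels of the design and the penalty do not overlap. Their simulations, which use REML, suggest that the estimate is then usually accurate as well. Their theory covers neither accuracy nor estimated smoothing parameters. This leaves a basic question open: if the surface is identifiable, does the procedure used in practice recover it?

Existing theory answers other questions. Prediction error in functional regression is understood under weak conditions (Crambes et al., 2009; Cai and Yuan, 2012). Rates for the coefficient require a relation between the covariance operator and the penalty (Yuan and Cai, 2010). Consistency under injectivity alone is known for deterministic tuning sequences (e.g., Mostafaiy, 2026).

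The REML choice has been studied for splines and for operators with regular spectra (Wahba, 1985; Lukas, 1998; Krivobokova, 2013), and compared with cross-validation by Reiss and Ogden (2009). Empirical Bayes results for inverse problems assume diagonal or comparable operators (Knapik et al., 2016; Jia et al., 2018; Bochkina and Rodrigues, 2019). The general theory of Rousseau and Szabó (2017) works with metrics for which good tests exist, which here means prediction error.

For spectral cut-off, Jahn (2022) constructed a rule that converges for general operators without knowing the noise level. Generalized cross-validation (GCV) has guarantees in mildly ill-posed problems (Jahn and Kirilin, 2025), but related risk estimates are unstable in severely ill-posed ones (Lucka et al., 2018). To our knowledge, no guarantee for the coefficient error of REML under arbitrary designs is available.

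We give one and determine its limits. The bound compares the REML error with the size of the largest smooth surface that the design can hardly distinguish from zero. It requires no eigenvalue decay, eigengap, source or alignment condition, and the noise variance is unknown. We also find a source of artifacts that is unrelated to kernel overlap: REML can switch off one marginal penalty of a tensor product, and the other one is too weak to control the surface.

Section 2 sets up the model. Section 3 contains the positive results and the resulting diagnostics, and Section 4 the counterexamples. Section 5 discusses limitations. All proofs are in the Appendix.

## 2 Model and Data Structure

We observe
$$
Y_i(t_l)=\int_0^1X_i(s)\beta(s,t_l)\,ds+\sigma z_{il},\qquad i\le N,\ l\le T. \tag{1}
$$
The $z_{il}$ are independent of each other and of the $X_i$. They have mean zero, variance one and sub-Gaussian norm at most $\kappa$. With $n=NT$, we write (1) as $y=f+\sigma z$, where $f=D\beta\in\mathbb R^n$. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$ norm.

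The surface is fitted in a finite-dimensional space $V$ with positive semi-definite quadratic penalties $J_1,\dots,J_q$. Put $J=\sum_iJ_i$, $V_0=\ker J$ and $k_0=\dim V_0$. We assume that there is no kernel overlap, that is, $\ker D\cap V_0=\{0\}$. For $\lambda\in(0,\infty)^q$, let $F_\lambda y$ be the minimizer in
$$
Q(\lambda)=\min_{h\in V}\Big\{|y-Dh|^2+\sum_i\lambda_iJ_i(h)\Big\}.
$$

Let $\mathcal E=(DV_0)^\perp$, $n'=n-k_0$ and $V_1=\{h\in V:Dh\in\mathcal E\}$. Then $V=V_0\oplus V_1$, and $J$ defines an inner product on $V_1$. Let $H_\lambda$ be the restriction of the hat matrix $DF_\lambda$ to $\mathcal E$. After profiling out the variance, REML minimizes
$$
\ell(\lambda)=n'\log Q(\lambda)-\log\det(I-H_\lambda)
$$
and sets $\hat\sigma^2=Q(\hat\lambda)/n'$ (Wahba, 1985; Wood, 2011).

We call $\hat\beta=F_{\hat\tau\hat w}y$ a *REML fit with ratio at most $L$* if $\hat w\in[1,L]^q$ and $\hat\tau$ minimizes $\tau\mapsto\ell(\tau\hat w)$ over $(0,\infty]$. The vector $\hat w$ may depend on the data in any way. This covers REML with constrained ratios. It also covers unconstrained REML whenever $\max_i\hat\lambda_i\le L\min_i\hat\lambda_i$. For $L=1$ we speak of the *tied* fit.

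Two spectra will be used. The eigenvalues of $J$ on $(V,\|\cdot\|)$ are $p_1\le p_2\le\cdots$. The singular values of $D:(V_1,J)\to\mathcal E$ are $a_1\ge a_2\ge\cdots$, with singular vectors satisfying $Dv_j=a_ju_j$. For a common smoothing parameter $\tau$, put
$$
d(\tau)=\operatorname{tr}H_\tau^2=\sum_j\Big(\frac{a_j^2}{a_j^2+\tau}\Big)^2 .
$$

## 3 Identifiability and Estimation Error

### 3.1 Recovery in the theoretical model

Fix an integer $m\ge1$ and take the penalties $J_s(h)=\|\partial_s^mh\|^2$ and $J_t(h)=\|\partial_t^mh\|^2$. Let $\mathcal H=H^m((0,1)^2)$, with norm $\|h\|_{\mathcal H}^2=\|h\|^2+J(h)$, and let $\beta\in\mathcal H$. For the covariance operator $K^X$ of $X$, write $|h|_X^2=\int\langle K^Xh(\cdot,t),h(\cdot,t)\rangle\,dt$. As $N\to\infty$, we assume the following.

- **(A1)** The $X_i$ are i.i.d. and centred, with $\mathrm E\|X\|^2<\infty$. Also $T\to\infty$ and $t_l\in[(l-1)/T,l/T]$.
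- **(A2)** The spaces $V=V_N\subset\mathcal H$ contain the null space of $J$. Every element of $\mathcal H$ is an $\mathcal H$-limit of elements of $V_N$, and $D$ has rank at most $n/2$ on $V_N$.
- **(A3)** $\ker K^X$ contains no non-zero polynomial of degree less than $m$.

By (A3), there is a unique minimizer $\beta^\dagger$ of $J$ among surfaces $h$ with $|h-\beta|_X=0$. This is the smoothest surface that gives the same data distribution as $\beta$. Like Scheipl and Greven, we take the basis to be rich enough for its approximation error to be negligible.

- **(A4)** There are $\beta_N\in V_N$ with $\beta_N\to\beta^\dagger$ in $\mathcal H$ and $n\|\beta_N-\beta^\dagger\|^2+|D(\beta_N-\beta^\dagger)|^2=O_P(1)$.

For example, take tensor product splines of degree at least $m$ on uniform knots, with $K$ basis functions in each direction. Standard approximation bounds (Schumaker, 2007) and the inequality $\sum_l\|h(\cdot,t_l)\|^2\le T\|h\|^2+2\|h\|\|\partial_th\|$ bound the quantity in (A4) by $O_P(nK^{-2m}+NK^{1-2m})$. If $T=O(N)$, then $K=\lfloor N/2\rfloor$ works for every $\beta\in\mathcal H$. For $m\ge2$, so does $K\asymp\sqrt N$.

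The model is identifiable in $\mathcal H$ if and only if
$$
\ker K^X\cap H^m(0,1)=\{0\}. \tag{2}
$$
The strength of identification is measured by
$$
\omega_X(r)=\sup\big\{\|g\|:\ g\in H^m(0,1),\ \|g\|^2+\|g^{(m)}\|^2+r^{-2}\langle K^Xg,g\rangle\le1\big\}.
$$
By compactness, (2) holds if and only if $\omega_X(r)\to0$ as $r\to0$.

**Theorem 3.1.** *Assume (A1)–(A4), and let $\hat\beta$ be a REML fit with ratio at most a fixed $L$.*

*(a) If (2) holds, then $\|\hat\beta-\beta\|\to0$ in probability. If (2) fails, no estimator is consistent for all $\beta\in\mathcal H$.*

*(b) Whether or not (2) holds, the tied fit satisfies $\|\hat\beta-\beta^\dagger\|\to0$ in probability.*

*(c) If (2) holds, $\mathrm E\|X\|^4<\infty$ and $p_j=O(j^m)$ uniformly in $N$, then*
$$
\|\hat\beta-\beta\|=O_P\big(\omega_X(N^{-1/4}+T^{-1/2})\big).
$$
*This is uniform over sets of surfaces on which $\|\beta_N\|_{\mathcal H}$ and the $O_P(1)$ term in (A4) are uniformly bounded. For Gaussian errors, no estimator has error $o_P(\omega_X(n^{-1/2}))$ uniformly over the unit ball of $\mathcal H$.*

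*Proof.* See Appendix A.3.

Suppose that $\log T\asymp\log N$. If any estimator has a polynomial rate on the unit ball, part (c) shows that REML has one too. If instead $\omega_X(r)\asymp(\log 1/r)^{-b}$ for some $b>0$, the two bounds in (c) have the same order. REML is therefore minimax for every covariate with such a logarithmic modulus, whatever its eigenfunctions.

### 3.2 Recovery in finite samples

Theorem 3.1 follows from a bound for a fixed design. In this subsection, $f\in\mathbb R^n$, the linear map $D$, the penalties and the Hilbert norm on $V$ are all arbitrary. Irregular grids, difference penalties, scalar responses and additive predictors with concurvity are thus included.

We use the modulus of continuity from optimal recovery (see Donoho, 1994),
$$
\omega(\rho,r)=\max\{\|h\|:h\in V,\ J(h)\le\rho^2,\ |Dh|\le r\}.
$$
It is finite because there is no kernel overlap, and it is large when there nearly is one. We also need the complexity
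$$
\gamma=\min_{\tau>0}\Big\{\frac{\tau\rho^2}{\sigma^2}+\int_\tau^\infty\frac{d(u)}u\,du\Big\},
\qquad
\int_\tau^\infty\frac{d(u)}u\,du=\sum_j\Big[\log\Big(1+\frac{a_j^2}\tau\Big)-\frac{a_j^2}{a_j^2+\tau}\Big].
$$
The minimizer $\tau_\rho$ solves $\sigma^2d(\tau)=\tau\rho^2$. We write $d_\rho=d(\tau_\rho)$, so that $d_\rho\le\gamma$.

**Theorem 3.2.** *Let $\operatorname{rank}D\le n/2$, $\rho a_1\ge\sigma$ and $1\le L\le n/\gamma$. Suppose that $\beta^\circ\in V$ satisfies $J(\beta^\circ)\le\rho^2$ and $|f-D\beta^\circ|^2\le\sigma^2d_\rho$. Put $k=k_0+\lceil4d_\rho\rceil$.*

*There are an absolute constant $c$ and, for each $\delta\in(0,1)$, a constant $C=C(\delta,q,k_0,\kappa)$ such that the following holds for $n\ge C$. With probability at least $1-\delta$, REML fits with ratio at most $L$ exist, and all of them satisfy $\hat\tau\ge\tau_\rho/(CL^c)$ and*
$$
\|\hat\beta-\beta^\circ\|^2\le CL^c\bigg\{\omega\big(\rho,\sigma\sqrt\gamma\big)^2+\rho^2\Big(\frac1k\sum_{j>k}p_j^{-2}\Big)^{1/2}\bigg\}. \tag{3}
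$$

*Proof.* See Appendix A.1.

The constants do not depend on the design or the basis dimension, and the procedure knows neither $\rho$ nor $\sigma$. For the usual penalties the second term in (3) is redundant.

**Corollary 3.3.** *Let $p_j\asymp j^\nu$ for $j>k_0$, with $\nu>1/2$. Let $\operatorname{rank}D\le n/2$, and let $f=D\beta$ with $\beta\in V$ and $J(\beta)\le\rho^2$.*

*(a) In Theorem 3.2 the second term of (3) can be omitted, with $C$ now also depending on $\nu$ and the constants in $p_j\asymp j^\nu$. For Gaussian errors, every estimator has error at least $\omega(\rho,\sigma)$ with probability at least $0.15$, for some such $\beta$.*

*(b) Fix $\rho,\sigma,L$ and $\alpha>0$. Suppose that along a sequence of designs, for a constant $C'$,*
$$
a_j^2\le C'nj^{-\nu-\alpha},\qquad \|h\|^2\le C'\big(u^\alpha|Dh|^2/n+u^{-\nu}J(h)\big)\quad(h\in V,\ u\ge1).
$$
*Then $\|\hat\beta-\beta\|^2=O_P(n^{-\nu/(1+\nu+\alpha)})$ uniformly in $\beta$. For Gaussian errors this rate is minimax if $\dim V\ge k_0+2\lceil n^{1/(1+\nu+\alpha)}\rceil$.*

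*Proof.* See Appendix A.2.

By part (a), REML at noise level $\sigma$ is, up to constants, as accurate as the best estimator at noise level $\sigma\sqrt\gamma$. Part (b) gives the classical rate for mildly ill-posed problems, without assuming that design and penalty commute.

GCV admits no bound like (3). Take $V=\mathbb R^2$, $J=\|\cdot\|^2$, $a_1=\sqrt n$, $a_2=1/\sqrt n$, $\beta=v_1$ and standard Gaussian errors. By (3), the REML error is $O_P(1)$. Put $\theta_j=a_j^2/(a_j^2+\tau)$ and $y_j=u_j^\top y$. Near its minimum, the criterion $\mathrm{RSS}/(1-\operatorname{tr}H_\tau/n)^2$ equals
$$
\text{const}+\sum_{j=1}^2\{(1-\theta_j)^2y_j^2+2\theta_j\}+o_P(1).
$$
The first summand is at least $2-y_1^{-2}$, and it equals $2+o_P(1)$ for all $\tau\le1$. So GCV selects $\theta_2=(1-y_2^{-2})_++o_P(1)$. Its error is of order $\sqrt n$ on the event $|y_2|>1$, which has probability $0.32$.

### 3.3 Diagnostics and practical recommendations

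The bound (3) contains the unknown roughness $\rho$. It turns out that REML estimates it. Let $P$ be the operator of $J$ on $(V,\|\cdot\|)$, and put
$$
\Psi_\tau=(D^*D+\tau P)^{-1},\qquad\Sigma_\tau=\Psi_\tau D^*D\Psi_\tau,\qquad
\hat R^2=4\hat\sigma^2\big\{\operatorname{tr}\Sigma_{\hat\tau}+d(\hat\tau)\|\Psi_{\hat\tau}\|_{\rm op}\big\}.
$$
Here $\hat\sigma^2\Psi_{\hat\tau}$ and $\hat\sigma^2\Sigma_{\hat\tau}$ are the usual Bayesian and frequentist covariances of the fit.

**Theorem 3.4.** *Assume (A1)–(A4), $\operatorname{rank}D=o(n)$ and $J(\beta^\dagger)>0$. The tied fit satisfies*
$$
\frac{\hat\sigma^2\operatorname{tr}H_{\hat\tau}^2}{\hat\tau}\to J(\beta^\dagger)\ \text{ in probability},\qquad \mathrm P\big(\|\hat\beta-\beta^\dagger\|\le\hat R\big)\to1 .
$$
*If (2) holds, then $\beta^\dagger=\beta$ and $\hat R\to0$ in probability.*

*Proof.* See Appendix A.4.

The first statement extends the known asymptotics of the REML smoothing parameter for splines (Wahba, 1985; Krivobokova, 2013) to arbitrary covariance operators.

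**Practical recommendations.** After checking for kernel overlap, one should inspect the ratio of the fitted smoothing parameters. By (3), the error can exceed the tied bound only by a power of this ratio. If the ratio is extreme, the tied fit is a safe comparison. For that fit, $\hat R$ indicates how much of the surface the data determine.

## 4 Counterexamples

The ratio restriction and the second term in (3) might look like artifacts of the proof. Neither is.

Let $e_0=1$ and $e_j(s)=\sqrt2\cos(\pi js)$. Consider (1) with standard Gaussian errors, $m=1$, $N=T^2$ and $t_l=(l-\frac12)/T$. Let $V_N$ be spanned by $e_i(s)e_l(t)$ for $0\le i,l<T$, and let
$$
\beta(s,t)=\sum_{j\ge1}2^{-j}e_j(s)e_1(t).
$$

**Theorem 4.1.** *There are a centred law of uniformly bounded continuous curves with $\ker K^X=\{0\}$, and sample sizes $N_k\to\infty$, with the following property. Let $(\hat\lambda_s,\hat\lambda_t)$ be any global REML optimum in $(0,\infty]^2$. Along $N_k$, in probability,*
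$$
n^{-1}|D(\hat\beta-\beta)|^2\to0\qquad\text{and}\qquad\|\hat\beta-\beta\|\to\infty .
$$
*With probability tending to one, the sample has no kernel overlap.*

*Proof.* See Appendix A.5.

Conditions (A1)–(A4) hold in this example, so the tied fit is consistent on the same data. In the construction, one covariate curve has a rough component, and REML makes $\hat\lambda_s$ tiny in order to use it. This leaves almost no penalty on surfaces that are constant in $t$. Noise then enters through a smooth direction in which the covariate varies little.

For the second result, consider scalar responses $Y_i=\langle X_i,\beta\rangle+z_i$ with standard Gaussian errors. Let $(e_j)_{j\ge1}$ be any orthonormal basis, and let $J(h)=\sum_jp_j\langle h,e_j\rangle^2$ with $0<p_1\le p_2\le\cdots$. Let $V_N$ be spanned by $e_1,\dots,e_{K_N}$, where $K_N\to\infty$ and $K_N\le N/2$.

**Theorem 4.2.** *The following are equivalent.*

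*(i) The REML fit is consistent for every centred covariate law with $\mathrm E\|X\|^2<\infty$ and $\ker K^X=\{0\}$, and every $\beta$ with $J(\beta)<\infty$ that satisfies (A4).*

*(ii) $\sum_jp_j^{-2}<\infty$.*

*Proof.* See Appendix A.6.

A Sobolev penalty of order $m$ on an $r$-dimensional cube has $p_j\asymp j^{2m/r}$. The exact condition is then $m>r/4$. Compactness of the embedding is not sufficient, and the reproducing kernel condition $m>r/2$ is not necessary.

## 5 Conclusion and Discussion

With a sufficiently strong penalty and smoothing parameters of bounded ratio, identifiability is the only condition on the covariance operator that REML needs to recover a coefficient surface. If identifiability fails but the kernels do not overlap, the tied fit recovers the smoothest equivalent surface. Freeing the two smoothing parameters of a tensor product removes the guarantee.

The results have limitations. The constants in Theorem 3.2 are far too large for numerical use, and we do not claim that REML is minimax for every design. Coverage in Theorem 3.4 holds at each fixed surface and is not asserted uniformly. The counterexamples are constructed, and they do not show how often the failures occur in applications. Finally, the errors must be independent, or Gaussian with a known correlation that can be removed by whitening. Scheipl (2026) finds empirically that REML undersmooths when within-curve dependence is ignored.

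## A Proofs

We take $\sigma=1$ throughout and use two standard facts. Here $\|\cdot\|_{\psi_1}$ is the sub-exponential norm.

- **Hanson–Wright inequality** (Rudelson and Vershynin, 2013). For a fixed matrix $M$, both $z^\top Mz-\operatorname{tr}M$ and $|Mz|$ have $\psi_1$-norm at most $C_\kappa\|M\|_{HS}$.
- **Chaining** (Ledoux and Talagrand, 1991, Section 11.1). Let $(W_a)$ be a continuous vector-valued process such that $\|W_a-W_b\|$ has $\psi_1$-norm at most $\operatorname{dist}(a,b)$. Then $\mathrm E\sup_{a,b}\|W_a-W_b\|\le C\int_0^{\rm diam}\log(1+\mathcal N(\epsilon))\,d\epsilon$, where $\mathcal N$ denotes covering numbers.

### A.1 Proof of Theorem 3.2

In this proof, $C$ depends only on $\delta,q,k_0,\kappa$, and $\lesssim$ means inequality up to a factor $CL^c$. Note that $d_\rho\ge1/4$. Indeed, if $\tau_\rho\le a_1^2$ the first term of $d(\tau_\rho)$ is at least $1/4$, and otherwise $d_\rho=\tau_\rho\rho^2\ge1$.

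Let $f_{\mathcal E}$ and $z_{\mathcal E}$ be the projections of $f$ and $z$ on $\mathcal E$. Put $Z=|z_{\mathcal E}|^2$, $d(\lambda)=\operatorname{tr}H_\lambda^2$, $\bar\theta=\operatorname{tr}H_\lambda/n'$ and
$$
b(\lambda)=\min_{h\in V}\Big\{|f-Dh|^2+\sum_i\lambda_iJ_i(h)\Big\}=f_{\mathcal E}^\top(I-H_\lambda)f_{\mathcal E}.
$$
Expanding the quadratic form gives
$$
Q=(1-\bar\theta)Z+b+\xi,\qquad \xi(\lambda)=2z_{\mathcal E}^\top(I-H_\lambda)f_{\mathcal E}-z_{\mathcal E}^\top(H_\lambda-\bar\theta I)z_{\mathcal E}.
$$

**Step 1: uniform control of $\xi$.** Let $c_L=1+\log(1+\log L)$. We show that for $\eta,x>0$, with probability at least $1-Cc_L/(\eta\sqrt x)$,
$$
|\xi(\lambda)|\le\eta\{b(\lambda)+d(\lambda)+x\}\quad\text{for all }\lambda=\tau w,\ \tau\in(0,\infty],\ w\in[1,L]^q. \tag{4}
$$

Put $\Phi(\lambda)=((I-H_\lambda)f_{\mathcal E},H_\lambda)$, with the Hilbert–Schmidt norm on the second component. Then $\|\Phi\|^2\le b+d$. By Hanson–Wright, $\xi(\lambda)$ and its increments have $\psi_1$-norms at most $C$ times the norms of $\Phi(\lambda)$ and its increments.

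If $\lambda\le\lambda'$ coordinatewise, then $I\succeq H_\lambda\succeq H_{\lambda'}\succeq0$. Using $(H_\lambda-H_{\lambda'})^2\preceq H_\lambda-H_{\lambda'}$ and $\operatorname{tr}H_{\lambda'}(H_\lambda-H_{\lambda'})\ge0$, we get
$$
\|\Phi(\lambda)-\Phi(\lambda')\|^2\le\{b(\lambda')-b(\lambda)\}+\{d(\lambda)-d(\lambda')\}. \tag{5}
$$
This is the ordering property exploited by Kneip (1994) and Cao and Golubev (2006). Also, $b(u\lambda)\le ub(\lambda)$ and $d(u\lambda)\ge u^{-2}d(\lambda)$ for $u\ge1$.

We now cover the set $\{b+d\le R\}$. For $\epsilon\le1$, round each $w_i$ up to a power of $1+\epsilon^2$. By (5), this moves $\Phi$ by at most $\epsilon\sqrt{2R}$, and it keeps $b+d\le2R$. At most $(C(1+\log L)/\epsilon^2)^q$ rays remain. Along each ray, $b-d$ is monotone and the relevant values lie in $[-2R,2R]$. So by (5), $5/\epsilon^2$ points per ray give precision $\epsilon\sqrt R$. Chaining yields
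$$
\mathrm E\sup_{b+d\le R}|\xi|\le Cc_L\sqrt R .
$$
Apply Markov's inequality with $R=2^ix$ and threshold $\eta2^{i-1}x$, and sum over $i\ge0$. This proves (4).

From now on take $\eta=1/64$ and $x=Cc_L^2$, so that (4) fails with probability at most $\delta/4$. Then $e^{16x}\le CL$. Since $L\le4n$, we have $x\le n'$ for $n\ge C$. By Hanson–Wright, we may also assume $n'/2\le Z\le2n'$, losing probability at most $\delta/4$.

**Step 2: location of the REML optimum.** Fix $w$ and write $d_w(\tau)=d(\tau w)$. Along this ray,
$$
\ell-n'\log Z=\Gamma+n'\log\Big(1+\frac{b+\xi}{(1-\bar\theta)Z}\Big),\qquad
\Gamma=n'\log(1-\bar\theta)-\log\det(I-H). \tag{6}
$$
The eigenvalues $\theta_j$ of $H_{\tau w}$ satisfy $\tau\theta_j'=-\theta_j(1-\theta_j)$. Let $r_n\le1/2$ be the fraction of them that are non-zero. Then $\bar\theta\le r_n$, and $n'\bar\theta^2\le r_nd_w$ by Cauchy–Schwarz. Differentiating gives
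$$
-\tau\Gamma'(\tau)=\frac{d_w-n'\bar\theta^2}{1-\bar\theta}\in\Big[(1-r_n)d_w,\ \frac{d_w}{1-r_n}\Big]. \tag{7}
$$
Moreover $-\tau d_w'\le2d_w$ and $\Gamma(\infty)=0$. Hence $\Gamma\ge d_w/4$, and for $\tau<\tau'$,
$$
\Gamma(\tau)-\Gamma(\tau')\ge\max\Big\{\frac{d_w(\tau)-d_w(\tau')}4,\ \frac{d_w(\tau')}2\log\frac{\tau'}\tau\Big\}. \tag{8}
$$

We have $(1-\bar\theta)Z\in[n'/4,2n']$ and $\eta(d_w+x)\le n'/8$. By (4), the last term of (6) is at most $8b+(d_w+x)/16$. It is at least
$$
n'\log\{1+b/(4n')\}-(d_w+x)/8,
$$
because $\log(1+u-e)\ge\log(1+u)-2e$ for $u\ge0$ and $0\le e\le1/2$.

Let $\tau_*$ solve $d_w(\tau_*)=L\rho^2\tau_*$, and call this value $d_*$. Since $d(L\tau)\le d_w(\tau)\le d(\tau)$, we have $\tau_*\ge\tau_\rho/L$ and $d_*\ge d_\rho$. Inserting $\beta^\circ$ in the definition of $b$ gives $b(\tau_*w)\le2d_*$. The point $\tau_*$ minimizes $L\rho^2\tau+\int_\tau^\infty d_w(u)\,du/u$, so (7) gives $d_*+\Gamma(\tau_*)/2\le L\gamma$.

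Any $\hat\tau$ with $\ell(\hat\tau w)\le\ell(\tau_*w)$ therefore satisfies
$$
\Gamma(\hat\tau)-\frac{d_w(\hat\tau)}8+n'\log\Big(1+\frac{b(\hat\tau w)}{4n'}\Big)\le\Gamma(\tau_*)+17d_*+x. \tag{9}
$$
The first two terms on the left have a non-negative sum, and the right side is at most $CL\gamma\le Cn$. Hence $b(\hat\tau w)\le CL\gamma$.

If $\hat\tau<\tau_*$, put $\Delta=\Gamma(\hat\tau)-\Gamma(\tau_*)$. The first bound in (8) and (9) give $\Delta\le35d_*+2x$. The second bound in (8) then gives $\log(\tau_*/\hat\tau)\le70+16x$. We have shown that, simultaneously for all $w$,
$$
\hat\tau\ge\tau_0:=\frac{\tau_\rho}{CL^2},\qquad b(\hat\tau w)\le CL\gamma. \tag{10}
$$
Minimizers exist because $\ell$ is continuous on $[\tau_0,\infty]$.

**Step 3: noise in the weak directions.** Let $z_{\rm weak}$ be the projection of $z$ on the span of those $u_j$ with $0<a_j^2\le\tau_\rho$. Taking adjoints on $(V_1,J)$, write
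$$
F_\lambda z_{\rm weak}=BA_\lambda^{-1}Uz .
$$
Here $B$ is the inclusion of $(V_1,J)$ in $(V,\|\cdot\|)$, $A_\lambda$ is the operator of the form $|Dh|^2+\sum_i\lambda_iJ_i(h)$, and $Uz=D^*z_{\rm weak}$. We have
$$
\|UU^*\|_{HS}^2=\sum_{a_j^2\le\tau_\rho}a_j^4\le4\tau_\rho^2d_\rho .
$$

Put $\Omega=\tau_\rho BA_{\tau_\rho}^{-1}B^*$. Its non-zero eigenvalues are those of the Rayleigh quotient $\|h\|^2/\{J(h)+|Dh|^2/\tau_\rho\}$ on $V_1$. By the minimax principle, the $j$th largest is at most $\min\{\omega(\rho,\sqrt{d_\rho})^2/\rho^2,\,1/p_j\}$. Hence
$$
\rho^2\|\Omega\|_{HS}\le\sqrt k\,\omega(\rho,\sqrt{d_\rho})^2+\rho^2\Big(\sum_{j>k}p_j^{-2}\Big)^{1/2}. \tag{11}
$$

Let $\tau\ge\tau_0$ and $\lambda,\lambda'\in[\tau,2L\tau]^q$. Then $A_\lambda\succeq(\tau_0/\tau_\rho)A_{\tau_\rho}$ and $A_\lambda\succeq\tau I$. In the Schatten 4-norm,
$$
\|BA_\lambda^{-1/2}\|_4^2\le\|\Omega\|_{HS}/\tau_0,\qquad\|A_\lambda^{-1/2}U\|_4^2\le2\tau_\rho\sqrt{d_\rho}/\tau. \tag{12}
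$$
Let $s_\tau^2$ be the product of the two right sides. Hölder's inequality gives $\|BA_\lambda^{-1}U\|_{HS}\le s_\tau$. Since $\|A_\lambda-A_{\lambda'}\|_{\rm op}\le|\lambda-\lambda'|_\infty$, the resolvent identity also gives
$$
\|B(A_\lambda^{-1}-A_{\lambda'}^{-1})U\|_{HS}\le s_\tau|\lambda-\lambda'|_\infty/\tau .
$$
By chaining, the expected supremum of $\|F_\lambda z_{\rm weak}\|$ over the box is $\lesssim s_\tau$. The boxes with $\tau=2^i\tau_0$ cover all finite parameters allowed by (10), and the $s_\tau$ decrease geometrically. So with probability at least $1-\delta/4$,
$$
\|F_{\hat\lambda}z_{\rm weak}\|^2\lesssim\frac{\sqrt{d_\rho}\,\|\Omega\|_{HS}}{\tau_\rho}=\frac{\rho^2\|\Omega\|_{HS}}{\sqrt{d_\rho}} .
$$
Since $k\le Cd_\rho$, (11) bounds this by the right side of (3).

**Step 4: signal and remaining noise.** Let $g=F_{\hat\lambda}f$. Then
$$
|f-Dg|^2+\hat\tau J(g)\le b(\hat\lambda)\le d_\rho+L\hat\tau\rho^2,
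$$
with $J(g)=0$ if $\hat\tau=\infty$. By (10), $J(g-\beta^\circ)\lesssim\rho^2$ and $|D(g-\beta^\circ)|^2\lesssim\gamma$.

Let $z_{\rm str}$ be the projection of $z$ on $DV_0+\operatorname{span}\{u_j:a_j^2>\tau_\rho\}$. This space has dimension at most $k$, so $|z_{\rm str}|^2\le Cd_\rho$ with probability at least $1-\delta/4$. Comparing the fit $h=F_{\hat\lambda}z_{\rm str}$ with zero gives $|Dh|\le2|z_{\rm str}|$ and $J(h)\le|z_{\rm str}|^2/\hat\tau\lesssim\rho^2$.

By homogeneity of $\omega$, we obtain $\|g-\beta^\circ+h\|\lesssim\omega(\rho,\sqrt\gamma)$. The rest of $z$ is orthogonal to the range of $D$, so $\hat\beta=g+h+F_{\hat\lambda}z_{\rm weak}$. This proves (3). ∎

### A.2 Proof of Corollary 3.3

(a) The second term of (3) vanishes if $k\ge\dim V$, and otherwise it is $O(\rho^2/p_{k+1})$. The span of those $v_j$ with $a_j^2\le\tau_\rho$ has codimension at most $k$ in $V$. It therefore contains a non-zero $h$ from the span of the first $k+1$ eigenfunctions of $J$. Scale $h$ so that $J(h)=\rho^2$. Then $|Dh|^2\le d_\rho$ and $\|h\|^2\ge\rho^2/p_{k+1}$. Thus $\rho^2/p_{k+1}\le\omega(\rho,\sqrt\gamma)^2$.

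For the lower bound, let $h$ attain $\omega(\rho,1)$. Every test between $h$ and $-h$ errs with probability at least $\mathrm P(N(0,1)>1)>0.15$ under one of them.

(b) The space $V_1$ contains a non-zero $h$ with $J(h)\le p_{k_0+1}\|h\|^2$. The second assumption, with $u$ a large constant, then shows that $a_1^2/n$ is bounded below. Now take $u=n^{1/(1+\nu+\alpha)}$. The $j$th term of the sum defining $\gamma$ is at most $\min\{\log(1+a_j^2/\tau),a_j^4/\tau^2\}$. Choosing $\tau=u$ gives $\gamma=O(u)$. Hence $\omega(\rho,\sqrt\gamma)^2=O(u^{\alpha+1}/n+u^{-\nu})=O(u^{-\nu})$, and part (a) applies.

For the lower bound, put $i=\lceil u\rceil$. The span of the first $k_0+2i$ eigenfunctions of $J$ meets $\operatorname{span}\{v_j:j>i\}$ in dimension at least $i$. On this intersection, $J(h)\le Ci^\nu\|h\|^2$ and $|Dh|^2\le CiJ(h)$. Its ball of radius $\epsilon i^{-\nu/2}$ contains $2^i$ points separated by half that radius. For a small constant $\epsilon$, they satisfy $J\le\rho^2$ and have pairwise Kullback–Leibler divergences at most $C\epsilon^2i$. Fano's inequality completes the proof. ∎

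### A.3 Proof of Theorem 3.1

**Preliminaries.** Let $\hat K=N^{-1}\sum_iX_i\otimes X_i$ and $\Delta_N=\|\hat K-K^X\|_{\rm op}+1/T$. Then $\Delta_N\to0$ in probability. Under a fourth moment, $\Delta_N=O_P(N^{-1/2}+T^{-1})$.

For $h\in\mathcal H$, we have $\sup_t\|h(\cdot,t)\|\le C\|h\|_{\mathcal H}$. The function $t\mapsto\langle K^Xh(\cdot,t),h(\cdot,t)\rangle$ has total variation at most $C\|h\|_{\mathcal H}^2$. Hence
$$
\big|\,|Dh|^2/n-|h|_X^2\,\big|\le C\Delta_N\|h\|_{\mathcal H}^2. \tag{13}
$$
By (A3), $|\cdot|_X$ is a norm on the finite-dimensional null space of $J$. So $J(h)+|h|_X^2$ is equivalent to $\|h\|_{\mathcal H}^2$. By (13), with probability tending to one,
$$
\|h\|_{\mathcal H}^2\le C\{J(h)+|Dh|^2/n\}\quad\text{for all }h\in\mathcal H. \tag{14}
$$
In particular, there is no kernel overlap.

The eigenvalues of $J$ on $\mathcal H$ are sums of two univariate eigenvalues, each of order $i^{2m}$ in its index $i$. Restriction to $V_N$ can only increase them. So $p_j\ge j^m/C$ for $j>k_0$.

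The $a_j$ are also the singular values of $D$, followed by projection on $\mathcal E$, on the $L^2$-orthogonal complement of $V_0$ with norm $\sqrt J$. On that space, row $(i,l)$ of $D$ has norm at most $C\|X_i\|$. Thus $\sum_ja_j^2=O_P(n)$, and for fixed $\rho$,
$$
\gamma\le\min_\tau\Big\{\tau\rho^2+\sum_ja_j^2/\tau\Big\}=O_P(\sqrt n).
$$

Since $K^X\ne0$, the space $\mathcal H$ has subspaces of every finite dimension on which $|\cdot|_X$ is a norm. Approximate one of dimension $j+k_0$ from $V_N$, intersect with $V_1$, and use (13). This gives $a_j^2\ge n/C_j$ with probability tending to one, for each fixed $j$. As $\tau_\rho=O_P(\sqrt n)$, it follows that $d_\rho\to\infty$ and $\tau_\rho\to\infty$ in probability.

Finally, $f=D\beta^\dagger$ almost surely. So Theorem 3.2 applies conditionally on the covariates, with $\beta^\circ=\beta_N$ and any fixed $\rho^2>\limsup J(\beta_N)$.

**Parts (a) and (c).** Choose deterministic $r\to0$ with $n^{-1/2}+\Delta_N=O_P(r^2)$. By (13) and (14), all $h$ with $J(h)\le\rho^2$ and $|Dh|^2\le\gamma$ satisfy $\|h\|_{\mathcal H}=O_P(1)$ and $|h|_X=O_P(r)$, uniformly. Applying the definition of $\omega_X$ to each $h(\cdot,t)$ and integrating over $t$ gives
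$$
\|h\|^2\le\omega_X(r)^2\{\|h\|_{\mathcal H}^2+r^{-2}|h|_X^2\}.
$$
So $\omega(\rho,\sqrt\gamma)=O_P(\omega_X(r))$. The second term of (3) tends to zero because $k\to\infty$. This proves consistency under (2). If (2) fails, the surfaces $0$ and $g(s)$, for a non-zero $g\in\ker K^X\cap H^m$, give the same data distribution.

For (c), take $r=N^{-1/4}+T^{-1/2}$ and omit the second term of (3) as in A.2. The term $\|\beta_N-\beta\|=O_P(n^{-1/2})$ is absorbed because $\omega_X(r)\ge r/C$. These bounds have the stated uniformity.

For the lower bound, take $g$ feasible for $\omega_X(n^{-1/2})$ with at least half the maximal norm. The surfaces $\pm g(s)$ lie in the unit ball. Their Kullback–Leibler divergence is $2n\langle K^Xg,g\rangle\le2$, so they cannot be tested consistently.

**Part (b).** Let $g=F_{\hat\tau}f$. By (10), $\hat\tau\to\infty$ and $|D(g-\beta^\dagger)|^2=O_P(\sqrt n)$. For finite $\hat\tau$,
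$$
J(g)\le b(\hat\tau)/\hat\tau\le J(\beta_N)+O_P(1/\hat\tau)=J(\beta^\dagger)+o_P(1), \tag{15}
$$
and otherwise $J(g)=0$. By (13) and (14), $\|g\|_{\mathcal H}=O_P(1)$ and $|g-\beta^\dagger|_X\to0$.

Pass to subsequences along which these limits hold almost surely. Every weak limit point of $g$ is equivalent to $\beta^\dagger$ and no rougher, so it equals $\beta^\dagger$. By the compact embedding and lower semicontinuity,
$$
\|g-\beta^\dagger\|\to0,\qquad J(g)\to J(\beta^\dagger)\quad\text{in probability}. \tag{16}
$$

The $V_0$-component of $F_{\hat\tau}z$ has norm $O_P(n^{-1/2})$ by (14). For the $V_1$-component, repeat Step 3 with $U=D^*$, replacing (12) by
$$
\|BA_\lambda^{-1/2}\|_4^2\le\|BB^*\|_{HS}/\tau,\qquad\|A_\lambda^{-1/2}D^*\|_4^2\le\sqrt{d(\tau_0)}\le C\sqrt{d_\rho}.
$$
Its squared norm is therefore $O_P(\|BB^*\|_{HS}/\sqrt{d_\rho})$. The $j$th eigenvalue of $BB^*$ is at most $1/p_j$. By (14), the largest is at most $C(1+a_1^2/n)=O_P(1)$. So $\|BB^*\|_{HS}=O_P(1)$, and the noise tends to zero. ∎

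### A.4 Proof of Theorem 3.4

**The smoothing parameter.** Put $\rho^2=J(\beta^\dagger)$ and $u=\hat\tau/\tau_\rho$. Theorem 3.2 applies with radius $2\rho$, and $\tau_{2\rho}\ge\tau_\rho/4$. Hence $1/u=O_P(1)$ and $d(\hat\tau)=O_P(d_\rho)$. By (15) and (16), $\hat\tau$ is finite with probability tending to one, and
$$
b(\hat\tau)=ud_\rho\{1+o_P(1)\},\qquad b(\tau_\rho)\le d_\rho\{1+o_P(1)\}.
$$

Since $\eta$ in (4) is arbitrary and $d_\rho\to\infty$, we have $\xi=o_P(b+d+d_\rho)$ uniformly. At both $\hat\tau$ and $\tau_\rho$ we have $b+\xi=o_P(n)$ and $(1-\bar\theta)Z/n'\to1$. So $\hat\sigma^2\to1$, and the last term of (6) equals $(b+\xi)\{1+o_P(1)\}$.

As $r_n\to0$ and $d$ is decreasing, (7) gives
$$
\Gamma(\hat\tau)-\Gamma(\tau_\rho)\ge-d_\rho\log u-o(1)d_\rho|\log u| .
$$
Dividing $\ell(\hat\tau)-\ell(\tau_\rho)\le0$ by $d_\rho$ now yields
$$
u-1-\log u\le o_P(1)\,(1+u+|\log u|).
$$
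Therefore $u\to1$. It follows that $d(\hat\tau)/d_\rho\to1$ and $\hat\sigma^2d(\hat\tau)/\hat\tau\to\rho^2$.

**Coverage.** Let $R^2=4(\operatorname{tr}\Sigma_{\tau_\rho}+d_\rho\|\Psi_{\tau_\rho}\|_{\rm op})$ and $W(\tau)=F_\tau z$. Conditionally on the covariates,
$$
\operatorname{tr}\Sigma_\tau=\mathrm E\|W(\tau)\|^2=\mathrm E\|W(\infty)\|^2+\sum_j\frac{a_j^2\|v_j\|^2}{(a_j^2+\tau)^2}.
$$
Together with $u\to1$, this gives $\hat R/R\to1$. Likewise $\mathrm E\|W'(\tau)\|^2\le\operatorname{tr}\Sigma_\tau/\tau^2$. Integrating over $|\tau/\tau_\rho-1|\le\epsilon$ and letting $\epsilon\to0$ gives $\|W(\hat\tau)-W(\tau_\rho)\|=o_P(R)$.

By Hanson–Wright and $\Sigma_\tau\preceq\Psi_\tau$,
$$
\operatorname{Var}\|W(\tau_\rho)\|^2\le C\|\Psi_{\tau_\rho}\|_{\rm op}\operatorname{tr}\Sigma_{\tau_\rho}\le CR^4/d_\rho .
$$
So $\|W(\hat\tau)\|\le\{1/2+o_P(1)\}R$.

For $h=g-\beta_N$, the minimizing property of $g$ gives
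$$
|Dh|^2+\hat\tau J(h)=|f-D\beta_N|^2+\hat\tau J(\beta_N)-b(\hat\tau)=o_P(d_\rho).
$$
Hence $\|h\|=o_P(R)$. Testing $\Psi_\tau$ on the constant surface shows $1/\|\Psi_\tau\|_{\rm op}=O_P(n)$, so $\|\beta_N-\beta^\dagger\|=o_P(R)$ by (A4). These three bounds give the coverage statement.

Finally, $\operatorname{tr}\Sigma_{\tau_\rho}\le O_P(1/n)+\|BB^*\|_{HS}\sqrt{d_\rho}/\tau_\rho\to0$. Also $d_\rho\|\Psi_{\tau_\rho}\|_{\rm op}\le\omega(\rho,\sqrt{d_\rho})^2$, which tends to zero under (2). ∎

### A.5 Proof of Theorem 4.1

**Construction in stages.** Stage $k$ specifies a finite set of curves and a sample size $N_k>N_{k-1}$, with $N_0=1$. With probability $2^{-k}/N_{k-1}$, the covariate is drawn uniformly from the curves of stage $k$ and given a random sign. With the remaining probability it is zero.

A sample of size $N_k$ contains a curve from a later stage with probability at most $2^{-k}$. So in analysing sample size $N_k$, we may replace all later stages by zero.

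Let $j\ge1$ exceed all cosine indices used before stage $k$. Put $\alpha=1/(9k^4)$, and choose $M>j+1$ with
$$
\pi^2(j+1)^2(j+3)4^j/M^2\le\alpha. \tag{17}
$$
The curves of stage $k$ are
$$
e_0,\dots,e_{j-1},\qquad e_j+e_M,\qquad\epsilon\,e_{j+1}.
$$
Here $\epsilon=\epsilon(T)\to0$ is chosen so that $I=T\sum_i\langle X_i,e_{j+1}\rangle^2$ has expectation $\alpha$. Then $I\to\alpha$ in probability.

Every $e_i$ eventually occurs on its own, so the final law has $\ker K^X=\{0\}$. The curve $e_0$ is observed with probability tending to one, which rules out kernel overlap. We now fix $k$, let $T\to\infty$, and choose $N_k=T^2$ large at the end.

**The parameter $\hat\lambda_t$ is large.** The cosines in $t$ are orthogonal on the grid. Only $j+3$ indices in the $s$-direction occur, so $\operatorname{rank}D\le(j+3)T$, and $f$ lies in the range of $D$. Let $Z_0$ be the squared distance from $y$ to this range. Then $Z_0/n\to1$ and $Q(T,T)\le Z_0+O_P(T)$.

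Each column of $D$ has squared norm at most $n=T^3$. By Hadamard's inequality,
$$
-\log\det(I-H_{(T,T)})\le(j+3)\sum_{l<T}\log\{1+T^2/\max(1,l)^2\}=O(T).
$$
Since $\ell(\hat\lambda)\le\ell(T,T)$, both $Q(\hat\lambda)-Z_0$ and $-\log\det(I-H_{\hat\lambda})$ are $O_P(T)$. Thus $\hat\sigma^2\to1$ and $|D(\hat\beta-\beta)|^2=O_P(T)=o_P(n)$.

The columns with indices $(0,l)$ are orthogonal to all others and have squared norms of order $n$. So with probability tending to one,
$$
-\log\det(I-H_{\hat\lambda})\ge(T-1)\log\{1+T/(C\hat\lambda_t)\}.
$$
It follows that $T/\hat\lambda_t=O_P(1)$.

**The parameter $\hat\lambda_s$ is small.** Write $\hat\beta_{il}$ for the fitted cosine coefficients. A positive fraction of the curves equal $\pm(e_j+e_M)$, so accurate prediction forces
$$
\hat\beta_{j1}+\hat\beta_{M1}\to2^{-j}+2^{-M}.
$$
With probability tending to one, both smoothing parameters are therefore finite and $J_s(\hat\beta)\ge4^{-j}$.

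Let $S_\lambda$ be the diagonal penalty matrix on the penalized coordinates that occur in the design. On these coordinates, $-\log\det(I-H_\lambda)=\log\det(D^*D+S_\lambda)-\log\det S_\lambda$. The first term increases in $\lambda_s$, and $\partial Q/\partial\lambda_s=J_s(\hat\beta)$. So $\partial\ell/\partial\lambda_s=0$ implies
$$
\frac{\hat\lambda_sJ_s(\hat\beta)}{\hat\sigma^2}\le\sum_{(i,l)}\frac{\hat\lambda_si^2}{\hat\lambda_si^2+\hat\lambda_tl^2}\le(j+3)\Big(1+\frac{2M^2\hat\lambda_s}{\hat\lambda_t}\Big). \tag{18}
$$
As $\hat\lambda_t\to\infty$, this gives $\hat\lambda_s=O_P(1)$.

Columns $(j,1)$ and $(M,1)$ of $D$ are identical, so the normal equations give
$$
(\hat\lambda_sj^2+\hat\lambda_t)\hat\beta_{j1}=(\hat\lambda_sM^2+\hat\lambda_t)\hat\beta_{M1}.
$$
Both coefficients therefore tend to $(2^{-j}+2^{-M})/2$. With probability tending to one, $J_s(\hat\beta)\ge2M^24^{-j}$, and then (18) gives $\hat\lambda_s\le(j+3)4^j/M^2$.

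**The artifact.** Column $(j+1,0)$ is orthogonal to all others and has squared norm $I$. Its true coefficient is zero. For a standard normal $\zeta$,
$$
\hat\beta_{j+1,0}=\frac{\sqrt I\,\zeta}{I+\pi^2(j+1)^2\hat\lambda_s}.
$$
By (17), its absolute value is at least $|\zeta|/(3\sqrt\alpha)=k^2|\zeta|$ with probability tending to one.

Choose $T$ so large that $\epsilon\le1$ and that, with probability at least $1-2/k$, we have $\|\hat\beta-\beta\|\ge k$ and $n^{-1}|D(\hat\beta-\beta)|^2\le1/k$. This completes stage $k$. ∎

### A.6 Proof of Theorem 4.2

**(ii) implies (i).** The proof of Theorem 3.1(a) applies with $\mathcal H=\{J<\infty\}$, $n=N$, $|h|_X^2=\langle K^Xh,h\rangle$ and $\Delta_N=\|\hat K-K^X\|_{\rm op}$. The embedding of $\mathcal H$ in $L^2$ is compact, $K^X$ has infinite rank, and (ii) makes the second term of (3) tend to zero.

**(i) implies (ii).** Suppose that $\sum_jp_j^{-2}=\infty$. Take $\beta=e_1/\sqrt{p_1}$ and use the staged construction of A.5.

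At stage $k$, let $r$ exceed all earlier indices, and let $\mathcal W$ be a finite set of indices above $r$. Put
$$
\Lambda^2=\sum_{j\in\mathcal W}p_j^{-2},\qquad\alpha_j=\frac1{\Lambda p_j},\qquad\text{so that }\sum_{j\in\mathcal W}\alpha_j^2=1 .
$$
The curves are $e_1,\dots,e_r$ and small multiples of $e_j$ for $j\in\mathcal W$. The design is then diagonal, and we index its singular values by the basis: $a_j^2=\sum_i\langle X_i,e_j\rangle^2/p_j$. Choose the multiples so that $a_j^2\to\alpha_j$ for $j\in\mathcal W$ as $N\to\infty$. The canonical observations are $y_1=a_1+\zeta_1$ and $y_j=\zeta_j$ otherwise, with independent standard normal $\zeta_j$.

Let $Z_0$ be as in A.5 and $\theta_j=a_j^2/(a_j^2+\hat\tau)$. The comparison $\ell(\hat\tau)\le\ell(1)$ gives $Q(\hat\tau)-Z_0=O_P(\log N)$. Hence $\hat\sigma^2\to1$ and $\theta_1\to1$. The score equation is
$$
\sum_j\theta_j(1-\theta_j)y_j^2=\hat\sigma^2\sum_j\theta_j ,
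$$
and its first summand on the left is $\hat\tau\{1+o_P(1)\}$.

With $x_j=a_j^2/\hat\tau$, we have $\theta_j\le x_j$ and $\theta_j(1-\theta_j)\ge x_j-2x_j^2$. So on the event $\hat\tau\ge1$,
$$
\hat\tau\{1+o_P(1)\}\le r+\Big|\sum_{\mathcal W}\alpha_j(1-\zeta_j^2)\Big|+2\sum_{\mathcal W}\alpha_j^2\zeta_j^2+o_P(1).
$$
The two random sums have total expectation below $4$. Thus $\hat\tau\le r+5k$ with probability at least $1-1/k-o(1)$, for every choice of $\mathcal W$. On this event,
$$
\|\hat\beta-\beta\|^2\ge\sum_{\mathcal W}\frac{a_j^2\zeta_j^2}{p_j(a_j^2+\hat\tau)^2}\ge\{1-o_P(1)\}\frac{\Lambda\sum_{\mathcal W}\alpha_j^2\zeta_j^2}{(1+r+5k)^2}.
$$
The last sum has mean one and variance at most $2/(\Lambda p_1)^2$.

Since $\sum_jp_j^{-2}$ diverges, we can choose $\mathcal W$ to make $\Lambda$ as large as we like. We then choose $N_k$ so that the error exceeds $k$ with probability at least $1-2/k$. So (i) fails. ∎
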